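\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\w}{\mathrm{W}}
\newcommand{\be}{\mathrm{BE}}
\newcommand{\rest}{\upharpoonright}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A canonical polynomial Hales--Jewett theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the canonical colorings for the polynomial Hales--Jewett Theorem, in every degree and over every finite alphabet. We deduce canonical polynomial van der Waerden theorems for $\zz^l$ and, along IP sets, for all abelian groups.
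\end{abstract}

\maketitle

\section{Introduction}
In 1983, H. J. Pr\"omel and B. Voigt (see \cite{PV}) determined what remains of the Hales--Jewett Theorem (see \cite{HJ}) when no bound is placed on the number of colors. Results of this kind go back to Erd\H{o}s and Rado (see \cite{ER}) and are called canonical. Accordingly, a \emph{coloring} of a set will mean an arbitrary map defined on it, and an \emph{$r$-coloring} will mean a map with at most $r$ values.

Write $[n]=\{1,\dots,n\}$ and let $\Lambda$ be a finite nonempty alphabet. An $m$-variable word of length $n$ is a map $w:[n]\to\Lambda\cup\{v_1,\dots,v_m\}$ in which each of the symbols $v_1,\dots,v_m$ appears. For $x$ in $\Lambda^m$, replacing every $v_i$ by $x(i)$ produces an element $w(x)$ of $\Lambda^n$.

\begin{thm}[Pr\"omel--Voigt]
  \label{canonical_HJ}
  For every finite alphabet $\Lambda$ and every positive integer $m$, all large enough $n$ satisfy the following. For every coloring $c$ of $\Lambda^n$ there are an $m$-variable word $w$ and an equivalence relation $\sim$ on $\Lambda$ such that $c(w(x))=c(w(y))$ if and only if $x(i)\sim y(i)$ for all $i$ in $[m]$.
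\end{thm}

Its arithmetic counterpart is the canonical form of Gallai's Theorem (see \cite{DGPV}).

\begin{thm}[Deuber--Graham--Pr\"omel--Voigt]
  \label{canonical_Gallai}
  Let $F$ be a finite subset of $\zz^l$. For every coloring $c$ of $\zz^l$ there are $a$ in $\zz^l$, a positive integer $n$ and a linear subspace $Y$ of $\qq^l$ such that, for $u,u'$ in $F$, we have $c(a+nu)=c(a+nu')$ if and only if $u-u'\in Y$.
\end{thm}

For $l=1$ this is the theorem of Erd\H{o}s and Graham (see \cite{EG}) that every coloring of the integers is either constant or injective on arbitrarily long arithmetic progressions.

Bergelson and Leibman extended the theorems of van der Waerden and Gallai to polynomial configurations (see \cite{BL1}), and then found the corresponding polynomial Hales--Jewett Theorem (see \cite{BL2}, and \cite{Sh2,W} for combinatorial proofs). Gir\~ao (see \cite{Gi}) proved the canonical polynomial van der Waerden Theorem in $\zz$, where the coloring is again constant or injective. Fox, Wigderson and Zhao (see \cite{FWZ}) gave a short proof of it from the polynomial Szemer\'edi Theorem. As far as we know, the canonical colorings for the polynomial Hales--Jewett Theorem had not been determined. A deduction from a density theorem is not available here, since the density version of that theorem is a conjecture of Bergelson (see \cite{B}). In this paper we find the complete list of these colorings.

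\subsection{Words of degree $d$ and embeddings}
Fix a positive integer $d$ and a finite alphabet $\Lambda$. For a finite nonempty set $V$, let $\w(V)$ be the set of all maps from $V^d$ to $\Lambda$, and write $\w(n)$ for $\w([n])$. We call the elements of $V$ \emph{vertices}, those of $V^d$ \emph{cells} and those of $\w(V)$ \emph{words}. A cell \emph{contains} a vertex if that vertex is one of its entries. Maps between sets of vertices act on cells entrywise.

A \emph{substitution} from $\w(U)$ to $\w(V)$ is a triple $\sigma=(\Gamma,\pi,a)$, where $\Gamma\subseteq V$, $\pi:\Gamma\to U$ and $a:V^d\setminus\Gamma^d\to\Lambda$. It acts on a word $x$ in $\w(U)$ by
\[
\sigma(x)(t)=\begin{cases} x(\pi(t)) & \text{if } t\in\Gamma^d,\\ a(t) & \text{otherwise.}\end{cases}
\]
We call $a$ the \emph{constant part} of $\sigma$. In particular, every map $f:V\to U$ defines a substitution $f^*$ from $\w(U)$ to $\w(V)$ with $\Gamma=V$, namely $(f^*x)(t)=x(f(t))$.

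A substitution is an \emph{embedding} if $\pi$ is onto, and the sets $\pi^{-1}(u)$ are then its \emph{wildcard sets}. Thus an embedding of $\w(m)$ into $\w(n)$ with wildcard sets $\gamma_1,\dots,\gamma_m$ writes the letter $x(i_1,\dots,i_d)$ on all of $\gamma_{i_1}\times\dots\times\gamma_{i_d}$, and writes fixed letters on the remaining cells. For $d=1$ these are the $m$-variable words.

\subsection{Patterns}
For $d\geq2$ the canonical colorings are no longer given by equivalence relations on the alphabet. For instance, let $d=2$ and $\Lambda=\{0,1\}$, so that words are directed graphs with loops, and color each of them by the subgraph induced on its looped vertices. Whether an edge affects the color now depends on other cells, and this remains so on the image of every embedding. The right notion is the following.

\begin{defn}
  \label{def_pattern}
  A \emph{pattern} is an equivalence relation $E$ on $\w(d)$ such that $x\,E\,y$ implies $\sigma(x)\,E\,\sigma(y)$ for every substitution $\sigma$ from $\w(d)$ to $\w(d)$. A pattern induces an equivalence relation $E_V$ on each $\w(V)$ by
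  \[x\,E_V\,y\iff f^*x\;E\;f^*y\ \text{ for every }f:[d]\to V.\]
  We write $E_m$ for $E_{[m]}$.
\end{defn}

There are finitely many patterns for given $d$ and $\Lambda$, and whether $x\,E_V\,y$ holds is decided on the sets of at most $d$ vertices.

\subsection{Main result}
Every coloring is given by a pattern on the image of some embedding.

\begin{thm}
  \label{main}
  Let $d,\ell$ and $m$ be positive integers. There is an integer $n_0$ such that the following holds for every $n\geq n_0$ and every alphabet $\Lambda$ with $\ell$ letters. For every coloring $c$ of $\w(n)$ there are an embedding $w$ of $\w(m)$ into $\w(n)$ and a pattern $E$ such that
  \[c(w(x))=c(w(y))\iff x\,E_m\,y\]
  for all $x,y$ in $\w(m)$. Moreover, if $m\geq d$, then the statement becomes false when any one pattern is excluded.
\end{thm}

For $d=1$ every equivalence relation on $\Lambda$ is a pattern, and we recover Theorem~\ref{canonical_HJ}. Over a two-letter alphabet there are $2$ patterns for $d=1$ and $738$ for $d=2$. For undirected graphs with loops the list has nine entries (see Corollary~\ref{graphs}).

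The proof of Theorem \ref{main} has two parts. A Ramsey theorem for embeddings, of a known type, makes the equivalence relation of the coloring invariant under order preserving embeddings. The main step is to show that every such invariant relation is decided on the sets of at most $d$ vertices (see Theorem \ref{locality}).

\subsection{Canonical polynomial van der Waerden theorems}
Let $G$ be an abelian group. A \emph{polynomial map} of degree at most $d$ is a map $P$ from the finite subsets of $\nn=\{1,2,\dots\}$ to $G$ of the form
\begin{equation}
  \label{eq_poly}
  P(\gamma)=\sum_{S\subseteq\gamma,\ 1\leq|S|\leq d}p_S,\qquad\text{where } p_S\in G.
\end{equation}
The basic example is $P(\gamma)=p(\sum_{i\in\gamma}n_i)$, where $p$ is a polynomial without constant term over a commutative ring and $(n_i)$ is a sequence in that ring. The next result therefore applies to polynomials along any IP set.

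\begin{thm}
  \label{groups}
  Let $G$ be an abelian group and let $\mathcal{P}$ be a finite set of polynomial maps into $G$. For every coloring $c$ of $G$ there are $a$ in $G$, a finite nonempty set $\gamma\subseteq\nn$ and a group $H$ of polynomial maps such that, for all $P,Q$ in $\mathcal{P}$,
  \[c(a+P(\gamma))=c(a+Q(\gamma))\iff P-Q\in H.\]
\end{thm}

In $\zz^l$, when the argument of the polynomials may be any positive integer, the group $H$ can be given a very simple form.

\begin{thm}
  \label{lattice}
  Let $\mathcal{P}$ be a finite set of polynomials in one variable, with coefficients in $\zz^l$ and without constant term. For every coloring $c$ of $\zz^l$ there are $a$ in $\zz^l$, a positive integer $n$ and a linear subspace $Y$ of $\qq^l$ such that, for all $p,q$ in $\mathcal{P}$,
  \[c(a+p(n))=c(a+q(n))\iff\text{all coefficients of $p-q$ belong to $Y$.}\]
\end{thm}

The case of linear polynomials is Theorem \ref{canonical_Gallai}, and the case $l=1$ is the theorem of Gir\~ao.

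\section{Background Material}
We use two partition theorems as black boxes.

\subsection{The polynomial Hales--Jewett Theorem}
The following form of the theorem of \cite{BL2} is contained in the one proved in \cite{W}.

\begin{thm}[Bergelson--Leibman]
  \label{PHJ}
  For all positive integers $d,\ell,r$ there is a positive integer $N=\mathrm{PHJ}(d,\ell,r)$ such that the following holds for every alphabet $A$ with $\ell$ letters. For every $r$-coloring of $A^{[N]^d}$ there are a nonempty set $\gamma\subseteq[N]$ and a map $b:[N]^d\setminus\gamma^d\to A$ such that the $\ell$ extensions of $b$ which are constant on $\gamma^d$ all have the same color.
\end{thm}

\subsection{The Milliken--Taylor Theorem}
A \emph{block sequence} is a sequence $(\gamma_1,\dots,\gamma_k)$ of finite nonempty sets of integers with $\max\gamma_i<\min\gamma_{i+1}$ for all $i<k$. We need the finite version of the theorem of \cite{Mi,Ta}.

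\begin{thm}[Milliken--Taylor]
  \label{MT}
  For all positive integers $k,m,r$ with $k\leq m$ there is a positive integer $M=\mathrm{MT}(k,m,r)$ such that the following holds. For every $r$-coloring of the block sequences of length $k$ in $[M]$ there is a block sequence $(\beta_1,\dots,\beta_m)$ in $[M]$ such that all block sequences of length $k$ whose terms are unions of sets $\beta_i$ have the same color.
\end{thm}

\subsection{Colorings of block embeddings}
Let $U$ and $V$ be linearly ordered. An embedding $(\Gamma,\pi,a)$ of $\w(U)$ into $\w(V)$ is a \emph{block embedding} if $\pi$ is nondecreasing. We write $\be(k,V)$ for the set of block embeddings of $\w(k)$ into $\w(V)$, and $\be(k,n)$ when $V=[n]$.

If $\sigma=(\Gamma,\pi,a)$ is a substitution from $\w(U)$ to $\w(V)$ and $\tau=(\Delta,\rho,b)$ is one from $\w(V)$ to $\w(V')$, then $\tau\circ\sigma$ is the substitution $(\rho^{-1}(\Gamma),\pi\circ\rho,a')$, where $a'(t)=a(\rho(t))$ for $t\in\Delta^d\setminus\rho^{-1}(\Gamma)^d$ and $a'(t)=b(t)$ for $t\notin\Delta^d$. Both embeddings and block embeddings are closed under composition.

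\begin{thm}
  \label{PGR}
  For all positive integers $d,\ell,k,m,r$ with $k\leq m$ there is an integer $\mathrm{PGR}(d,\ell,k,m,r)\geq m$ such that the following holds for every $n\geq\mathrm{PGR}(d,\ell,k,m,r)$ and every alphabet with $\ell$ letters. For every $r$-coloring of $\be(k,n)$ there is $g$ in $\be(m,n)$ such that the set $\{g\circ e:e\in\be(k,m)\}$ is monochromatic.
\end{thm}

Polynomial analogues of the Graham--Rothschild Theorem of this kind are due to McCutcheon \cite{Mc} and Shelah \cite{Sh2}. Their settings differ from ours in the details, so we derive Theorem \ref{PGR} from Theorems \ref{PHJ} and \ref{MT} in the appendix.

\section{Patterns and the relations they induce}

\subsection{Invariance}
The following proposition explains why no pattern can be omitted from Theorem \ref{main}.

\begin{prop}
  \label{invariance}
  Let $E$ be a pattern and let $x,y$ be in $\w(U)$.
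  \begin{enumerate}
    \item[(i)] We have $E_d=E$.
    \item[(ii)] If $\sigma$ is a substitution from $\w(U)$ to $\w(V)$ and $x\,E_U\,y$, then $\sigma(x)\,E_V\,\sigma(y)$.
    \item[(iii)] If $\sigma$ is an embedding, then the converse of (ii) holds as well.
  \end{enumerate}
\end{prop}
\begin{proof}
  Part (i) holds because $f^*$ is a substitution for every $f:[d]\to[d]$, and one such $f$ is the identity.

  For (ii), let $\sigma=(\Gamma,\pi,a)$ and $g:[d]\to V$. Set $J=g^{-1}(\Gamma)$ and extend the map $\pi\circ g:J\to U$ to a map $f:[d]\to U$. Let $\tau$ be the substitution from $\w(d)$ to $\w(d)$ given by the inclusion of $J$ in $[d]$ and the constant part $t\mapsto a(g(t))$. Then $g^*\sigma(z)=\tau(f^*z)$ for all $z$ in $\w(U)$. Since $f^*x\,E\,f^*y$ and $E$ is a pattern, we get $g^*\sigma(x)\,E\,g^*\sigma(y)$.

  For (iii), pick $s:U\to V$ with $s(u)\in\pi^{-1}(u)$ for all $u$. Then $s^*\sigma(z)=z$ for all $z$, and we apply (ii) to $s^*$.
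\end{proof}

\subsection{Patterns of degree two}
Let $d=2$. We write a word $x$ in $\w(2)$ as $(a,b;p,q)$, where $a=x(1,1)$, $b=x(2,2)$, $p=x(1,2)$ and $q=x(2,1)$.

\begin{prop}
  \label{degree_two}
  The patterns correspond bijectively to the choices of an equivalence relation $\sim$ on $\Lambda$ and, for each ordered pair $(\alpha,\beta)$ of its classes, an equivalence relation $\equiv_{\alpha,\beta}$ on $\Lambda^2$, subject to the following conditions.
  \begin{enumerate}
    \item[(a)] $(p,q)\equiv_{\alpha,\beta}(p',q')$ if and only if $(q,p)\equiv_{\beta,\alpha}(q',p')$.
    \item[(b)] $(a,a)\equiv_{\alpha,\alpha}(a',a')$ for all $a,a'$ in $\alpha$.
  \end{enumerate}
  The pattern given by these data relates $(a,b;p,q)$ to $(a',b';p',q')$ exactly when $a\sim a'$, $b\sim b'$ and $(p,q)\equiv_{\alpha,\beta}(p',q')$, where $\alpha,\beta$ are the classes of $a,b$.
\end{prop}
\begin{proof}
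  Consider the relation given by such data and a substitution $(\Gamma,\pi,\cdot)$ from $\w(2)$ to $\w(2)$. If $|\Gamma|\leq1$, then the images of two related words differ at most in one diagonal letter, within a class of $\sim$, and so they are related. If $\Gamma=[2]$, then the images are related by (a) when $\pi$ is the transposition, by (b) when $\pi$ is constant, and trivially when $\pi$ is the identity. So the relation is a pattern. It determines $\sim$ through the constant words, by (b), and then it determines every $\equiv_{\alpha,\beta}$.

  Conversely, let $E$ be a pattern, and put $a\sim a'$ if $(a,a;a,a)\,E\,(a',a';a',a')$. The substitutions $f^*$ with $f$ constant show that related words have equivalent diagonal letters. The substitutions with $|\Gamma|=1$ show that replacing a diagonal letter by an equivalent one gives a related word. Hence the condition $(a,b;p,q)\,E\,(a,b;p',q')$ depends on $a,b$ only through their classes $\alpha,\beta$, and we take it as the definition of $(p,q)\equiv_{\alpha,\beta}(p',q')$. Then $E$ has the stated form. Condition (a) follows from the transposition, and (b) from the definition of $\sim$.
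\end{proof}

\begin{rem}
  Let $\Lambda=\{0,1\}$. There are $15$ equivalence relations on $\Lambda^2$. Exactly $7$ of them are invariant under exchanging the two coordinates, and $3$ of these identify $(0,0)$ with $(1,1)$. Hence the number of patterns of degree two is $7\cdot7\cdot15+3=738$.
\end{rem}

\section{A locality theorem for coherent equivalence relations}
In this section all sets of vertices are linearly ordered. For $x$ in $\w(V)$ and a nonempty subset $U$ of $V$, we write $x\rest U$ for the restriction of $x$ to $U^d$.

\subsection{Coherent systems}
\begin{defn}
  Let $K$ be a positive integer. A \emph{$K$-coherent system} assigns to every $V$ with $1\leq|V|\leq K$ an equivalence relation $\approx$ on $\w(V)$, in such a way that
  \[x\approx y\iff e(x)\approx e(y)\]
  for every block embedding $e$ of $\w(U)$ into $\w(V)$ with $|V|\leq K$ and all $x,y$ in $\w(U)$.
\end{defn}

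We use coherence through two special cases. In both, $|V|\leq K$.
\begin{enumerate}
  \item[(C1)] If $\pi:V\to U$ is nondecreasing and onto, then $x\approx y$ if and only if $\pi^*x\approx\pi^*y$. In particular, order isomorphisms respect $\approx$.
  \item[(C2)] If $U$ is a nonempty subset of $V$ and $x,y$ in $\w(V)$ agree outside $U^d$, then $x\approx y$ if and only if $x\rest U\approx y\rest U$.
\end{enumerate}
For (C2), consider the block embedding $(U,\mathrm{id}_U,a)$, where $a$ is the common part of $x$ and $y$ outside $U^d$.

\begin{thm}
  \label{locality}
  Let $\approx$ be a $K$-coherent system and let $x,y$ be in $\w(V)$, where $|V|\leq K-d-1$. Then $x\approx y$ if and only if $x\rest S\approx y\rest S$ for every subset $S$ of $V$ with $1\leq|S|\leq d$.
\end{thm}

\subsection{Proof of Theorem \ref{locality}}
Property (C2) lets us delete a vertex when the two words agree on all cells containing it. The next lemma removes this restriction. Its proof doubles the vertex to be deleted, as one doubles a coordinate in the usual proof of Theorem \ref{canonical_HJ} (see \cite{Pr}). For $d\geq2$ the cells containing both copies prevent an immediate conclusion, and we deal with them by induction on the number of vertices common to all cells where the words differ.

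\begin{lem}
  \label{deletion}
  Let $\approx$ be a $K$-coherent system and let $x,y$ be in $\w(V)$, where $|V|\leq K-d-1$. If $x\approx y$, then $x\rest U\approx y\rest U$ for every nonempty subset $U$ of $V$.
\end{lem}
\begin{proof}
  For $s$ in $\{0,\dots,d+1\}$ consider the following statement.
  \begin{enumerate}
    \item[$\mathcal{D}(s)$] Let $2\leq|V|\leq K-(d+1-s)$ and let $x\approx y$ in $\w(V)$. Suppose that $C$ is a subset of $V$ with $s$ elements, and that every cell on which $x$ and $y$ differ contains all elements of $C$. Then $x\rest(V\setminus\{v\})\approx y\rest(V\setminus\{v\})$ for every $v$ in $V$.
  \end{enumerate}
  The lemma follows from $\mathcal{D}(0)$ by deleting one vertex at a time. A cell contains at most $d$ vertices, so the hypothesis of $\mathcal{D}(d+1)$ forces $x=y$, and $\mathcal{D}(d+1)$ holds. We now let $s\leq d$, assume $\mathcal{D}(s+1)$ and prove $\mathcal{D}(s)$.

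  Let $V,x,y,C$ and $v$ be as in $\mathcal{D}(s)$. If $v\in C$, then the two restrictions are equal, so assume that $v\notin C$. Form $\tilde V=V\cup\{v'\}$ by placing a new vertex $v'$ immediately after $v$. Then
  \[|\tilde V|\leq K-\big(d+1-(s+1)\big)\leq K.\]
  Let $\pi:\tilde V\to V$ be the identity on $V$ and send $v'$ to $v$. Set $\tilde x=\pi^*x$ and $\tilde y=\pi^*y$. By (C1) we have $\tilde x\approx\tilde y$. Define $\tilde z$ in $\w(\tilde V)$ by
  \[
  \tilde z(t)=\begin{cases}\tilde y(t) & \text{if $t$ contains $v'$,}\\ x(t) & \text{if } t\in V^d.\end{cases}
  \]
  The words $\tilde z$ and $\tilde y$ agree outside $V^d$, and their restrictions to $V$ are $x$ and $y$. So $\tilde z\approx\tilde y$ by (C2), and consequently $\tilde x\approx\tilde z$.

  Let $t$ be a cell on which $\tilde x$ and $\tilde z$ differ. Both words equal $x$ on $V^d$, so $t$ contains $v'$. Therefore $x(\pi(t))\neq y(\pi(t))$, and $\pi(t)$ contains all elements of $C$. Since $v\notin C$, each element of $C$ is its own only preimage under $\pi$. Hence $t$ contains all $s+1$ elements of $C\cup\{v'\}$.

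  We may thus apply $\mathcal{D}(s+1)$ to $\tilde x$ and $\tilde z$, and we use it to delete the original vertex $v$. This gives
  \[\tilde x\rest(\tilde V\setminus\{v\})\approx\tilde z\rest(\tilde V\setminus\{v\}).\]
  The map $\pi$ is an order isomorphism from $\tilde V\setminus\{v\}$ onto $V$. It identifies the first of these words with $x$, and the second with the word $z$ which equals $y$ on the cells containing $v$ and equals $x$ on all other cells. So $x\approx z$, and therefore $z\approx y$. Now $z$ and $y$ agree outside $(V\setminus\{v\})^d$, and (C2) yields
  \[x\rest(V\setminus\{v\})=z\rest(V\setminus\{v\})\approx y\rest(V\setminus\{v\}).\]
  This proves $\mathcal{D}(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locality}]
  One implication is contained in Lemma \ref{deletion}. For the other, list the subsets of $V$ with between $1$ and $d$ elements as $S_1,\dots,S_p$, and assume that $x\rest S_i\approx y\rest S_i$ for all $i$. Set $x_0=x$, and let $x_i$ be equal to $y$ on $S_i^d$ and to $x_{i-1}$ elsewhere. Every cell lies in some $S_i^d$, so $x_p=y$.

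  We check by induction that $x_i\approx x$. If $x_{i-1}\approx x$, then Lemma \ref{deletion} gives
  \[x_{i-1}\rest S_i\approx x\rest S_i\approx y\rest S_i=x_i\rest S_i.\]
  The words $x_{i-1}$ and $x_i$ agree outside $S_i^d$, so $x_i\approx x_{i-1}\approx x$ by (C2).
\end{proof}

\section{Main result}
We first extract a coherent system from an arbitrary coloring. We then interleave wildcard sets to remove its dependence on the order of the vertices.

\subsection{From colorings to coherent systems}
\begin{lem}
  \label{get_coherent}
  For all positive integers $d,\ell,K$ there is an integer $n_0$ such that the following holds for every $n\geq n_0$ and every alphabet with $\ell$ letters. For every coloring $c$ of $\w(n)$ there are $g$ in $\be(K,n)$ and a $K$-coherent system $\approx$ such that
  \begin{equation}
    \label{eq_coherent}
    x\approx y\iff c(g(e(x)))=c(g(e(y)))
  \end{equation}
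  for every block embedding $e$ of some $\w(V)$ into $\w(K)$ and all $x,y$ in $\w(V)$.
\end{lem}
\begin{proof}
  Let $r_k$ be the number of equivalence relations on $\w(k)$. Set $m_0=K$ and $m_k=\mathrm{PGR}(d,\ell,k,m_{k-1},r_k)$ for $k=1,\dots,K$, and let $n_0=m_K$.

  For each $k$, color an element $h$ of $\be(k,n)$ by the equivalence relation on $\w(k)$ which relates $x$ and $y$ when $c(h(x))=c(h(y))$. This is an $r_k$-coloring. Apply Theorem~\ref{PGR} for $k=K,K-1,\dots,1$ in turn, each time inside the block embedding found before. We obtain $g$ in $\be(K,n)$ such that, for every $k\leq K$, the color of $g\circ e$ is the same for all $e$ in $\be(k,K)$.

  Each $V$ is order isomorphic to $[\,|V|\,]$ in a unique way. Hence the right-hand side of \eqref{eq_coherent} does not depend on $e$, and we use it to define $\approx$. This system is coherent because block embeddings are closed under composition.
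\end{proof}

\subsection{Proof of Theorem \ref{main}}
Set $K=dm+d+1$ and let $n_0$ be given by Lemma~\ref{get_coherent}. Let $n\geq n_0$, let $c$ be a coloring of $\w(n)$, and take $g$ and $\approx$ as in that lemma. For words $x,y$ in $\w(d)$ define
\[x\,E\,y\iff f^*x\approx f^*y\ \text{ for all }j\in[d]\text{ and all }f:[j]\to[d].\]
This is an equivalence relation.

To see that $E$ is a pattern, let $x\,E\,y$, let $\sigma=(\Gamma,\pi,a)$ be a substitution from $\w(d)$ to $\w(d)$, and let $f:[j]\to[d]$ with $j\leq d$. Set $J=f^{-1}(\Gamma)$. The words $f^*\sigma(x)$ and $f^*\sigma(y)$ agree outside $J^d$, so they are equal if $J$ is empty. Otherwise their restrictions to $J$ are $\varphi^*x$ and $\varphi^*y$, where $\varphi=\pi\circ f:J\to[d]$. These restrictions are equivalent, because $x\,E\,y$ and $J$ is order isomorphic to $[\,|J|\,]$. By (C2) we get $f^*\sigma(x)\approx f^*\sigma(y)$. Thus $\sigma(x)\,E\,\sigma(y)$.

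Every map from $[j]$ to $[m]$ with $j\leq d$ factors through $[d]$. Therefore, for $x,y$ in $\w(m)$,
\begin{equation}
  \label{eq_Em}
  x\,E_m\,y\iff f^*x\approx f^*y\ \text{ for all }j\in[d]\text{ and all }f:[j]\to[m].
\end{equation}

Define $\rho:[dm]\to[m]$ by $\rho((i-1)m+u)=u$ for $i$ in $[d]$ and $u$ in $[m]$. Since $dm=K-d-1$, Theorem \ref{locality} shows that $\rho^*x\approx\rho^*y$ if and only if the restrictions of these two words to each set $S=\{s_1<\dots<s_j\}\subseteq[dm]$ with $1\leq j\leq d$ are equivalent. After identifying $S$ with $[j]$, the restrictions are $f^*x$ and $f^*y$, where $f(i)=\rho(s_i)$. Every $f:[j]\to[m]$ arises in this way, namely from $s_i=(i-1)m+f(i)$. Comparing with \eqref{eq_Em}, we obtain
\[\rho^*x\approx\rho^*y\iff x\,E_m\,y.\]
Pick any $e$ in $\be(dm,K)$. By \eqref{eq_coherent}, the embedding $w=g\circ e\circ\rho^*$ and the pattern $E$ satisfy the first assertion of the theorem.

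For the second assertion, let $m\geq d$, let $E$ be any pattern, and color each word in $\w(n)$ by its $E_n$-class. By Proposition \ref{invariance}, this coloring induces the relation $E_m$ through every embedding of $\w(m)$ into $\w(n)$. The same proposition, applied to an embedding of $\w(d)$ into $\w(m)$, shows that $E_m$ determines $E$. So no other pattern serves for this coloring. \qed

\section{Consequences}

\subsection{Colorings of graphs}
Let $d=2$ and $\Lambda=\{0,1\}$. By a graph we mean a symmetric word, so loops are allowed.

\begin{cor}
  \label{graphs}
  Let $m\geq2$ and let $n$ be large enough. For every coloring $c$ of the graphs on $[n]$ there is an embedding $w$ of $\w(m)$ into $\w(n)$ with symmetric constant part for which one of the following holds.
  \begin{enumerate}
    \item[(i)] The color $c(w(x))$ is the same for all graphs $x$ on $[m]$.
    \item[(ii)] There is a subset $T$ of $\{0,1,2\}$ such that two graphs $x,y$ on $[m]$ satisfy $c(w(x))=c(w(y))$ if and only if they have the same loops and agree on every pair of distinct vertices whose number of looped members belongs to~$T$.
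  \end{enumerate}
  None of these nine alternatives can be omitted.
\end{cor}
\begin{proof}
  Extend $c$ to $\w(n)$ by giving a word $x$ the color of the graph $(u,v)\mapsto x(\min\{u,v\},\max\{u,v\})$. Apply Theorem \ref{main} and symmetrize the constant part of the embedding by the same rule. Describe the resulting pattern by Proposition \ref{degree_two}. If $0\sim1$, then condition (b) gives (i). Otherwise (ii) holds, where $T$ consists of the sums $a+b$ for which $(0,0)\not\equiv_{\{a\},\{b\}}(1,1)$. The nine relations are distinct and each is the restriction to graphs of some $E_m$. So they are all needed, by Proposition \ref{invariance}.
\end{proof}

\subsection{Proof of Theorem \ref{groups}}
The case $m=1$ of Theorem \ref{main} allows an arbitrary equivalence relation on the letters. To obtain the cosets of a group, we take $m$ large and translate a word which contains all small words.

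We may assume that $q=|\mathcal{P}|\geq1$. Let $d$ bound the degrees of the members of $\mathcal{P}$, and let $L$ be the group they generate. By M\"obius inversion, the coefficients $p_S$ in \eqref{eq_poly} are determined by $P$ and depend additively on it. For each $S\subseteq\nn$ with $1\leq|S|\leq d$, fix a cell $t_S$ in $\nn^d$ whose set of entries is $S$. Put $\widehat P(t_S)=p_S$, and put $\widehat P(t)=0$ on all other cells. Then $P\mapsto\widehat P$ is additive on $L$, and
\begin{equation}
  \label{eq_hat}
  P(\gamma)=\sum_{t\in\gamma^d}\widehat P(t).
\end{equation}

Let $\Delta=\mathcal{P}-\mathcal{P}$. Since $\Delta$ is finite, there is a positive integer $s$ with the following property: for every subset $A$ of $\Delta$, each element of $\Delta$ in the group generated by $A$ is a sum of at most $s$ elements of $A\cup(-A)$. Let $D$ be the set of all sums of at most $2s+1$ elements of $\mathcal{P}\cup(-\mathcal{P})$, including the empty sum. Set $B_0=\{0\}$ and $B_{j+1}=B_j+D$. These are increasing finite subsets of $L$. We take
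\[\Lambda=B_{q+1}\quad\text{and}\quad m=d\,|\Lambda|^{d^d}.\]
Let $n$ be large, and define $\Phi:\w(n)\to G$ by
\[\Phi(x)=\sum_{t\in[n]^d}\widehat{x(t)}(t).\]
Theorem \ref{main}, applied to the coloring $c\circ\Phi$, gives an embedding $w=(\gamma,\pi,a_0)$ of $\w(m)$ into $\w(n)$ and a pattern $E$.

If $u$ is a word with letters in $B_q$ and $P\in D$, let $u+P$ be the word obtained by adding $P$ to every letter of $u$. Its letters lie in $\Lambda$. For $j=0,\dots,q$ define an equivalence relation $R_j$ on $D$ by
\[P\,R_j\,Q\iff (u+P)\,E\,(u+Q)\ \text{ for every }u:[d]^d\to B_j.\]
Then $R_0\supseteq R_1\supseteq\dots\supseteq R_q$. The restriction of each $R_j$ to $\mathcal{P}$ has between $1$ and $q$ classes, so we can fix $j<q$ such that $R_j$ and $R_{j+1}$ agree on $\mathcal{P}$. As $B_j+D=B_{j+1}$, we also have
\begin{equation}
  \label{eq_shift}
  P\,R_{j+1}\,Q\ \Longrightarrow\ (P+T)\,R_j\,(Q+T)
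\end{equation}
whenever $P,Q,T,P+T$ and $Q+T$ all lie in $D$.

Let $A=\{P-Q:P,Q\in\mathcal{P}\text{ and }P\,R_j\,Q\}$, so that $A=-A$, and let $H$ be the group generated by $A$. We claim that, for $P,Q$ in $\mathcal{P}$,
\begin{equation}
  \label{eq_coset}
  P\,R_j\,Q\iff P-Q\in H.
\end{equation}
Only the implication from right to left needs proof. By the choice of $s$, we can write $P-Q=\sum_{i=1}^k(P_i-Q_i)$, where $k\leq s$ and $P_i,Q_i$ are elements of $\mathcal{P}$ with $P_i\,R_j\,Q_i$. Then $P_i\,R_{j+1}\,Q_i$ as well. Put $F_0=Q$, $F_i=F_{i-1}+P_i-Q_i$ and $T_i=F_{i-1}-Q_i$. All of these lie in $D$, and we have $F_i=P_i+T_i$ and $F_{i-1}=Q_i+T_i$. So $F_i\,R_j\,F_{i-1}$ by \eqref{eq_shift}. Since $F_k=P$, the claim follows by transitivity.

By the choice of $m$, we can place all words $u:[d]^d\to B_j$ on pairwise disjoint $d$-element subsets of $[m]$. Filling the remaining cells with $0$, we obtain a word $b:[m]^d\to B_j$ such that the words $f^*b$, for $f:[d]\to[m]$, are exactly the maps from $[d]^d$ to $B_j$. Hence, for $P,Q$ in $\mathcal{P}$,
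\[c\big(\Phi(w(b+P))\big)=c\big(\Phi(w(b+Q))\big)\iff(b+P)\,E_m\,(b+Q)\iff P\,R_j\,Q.\]
Finally, set $a=\Phi(w(b))$. The word $w(b+P)$ is obtained from $w(b)$ by adding $P$ to the letters on $\gamma^d$, so $\Phi(w(b+P))=a+P(\gamma)$ by \eqref{eq_hat}. Together with \eqref{eq_coset}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{lattice}}
We apply Theorem \ref{groups} to many compositions $p\circ g$ at once. We then choose $g$ sufficiently divisible and sufficiently generic.

Let $d\geq1$ bound the degrees in $\mathcal{P}$, and set $N=d^{2l+2}$ and $\kappa=d|\mathcal{P}|^2+1$. Let $L$ be the group of polynomials in $X$ with coefficients in $\zz^l$, degree at most $N$ and no constant term. It is a lattice in the rational vector space $L_\qq$ of dimension $lN$. Let $\mathcal{G}$ be the finite set of nonzero polynomials in $X$ with coefficients in $\{0,\dots,\kappa\}$, degree at most $N/d$ and no constant term.

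We define finite sets $F_0\subseteq\dots\subseteq F_{lN+1}\subseteq L$ and positive integers $k_0,\dots,k_{lN}$. Start with $F_0=\emptyset$. For each subset $F$ of $F_i$, the group generated by $F$ has finite index in $L\cap\mathrm{span}_\qq F$. Let $k_i$ be a common multiple of these indices, and set
\[F_{i+1}=F_i\cup\{(p-q)\circ(k_ig):p,q\in\mathcal{P},\ g\in\mathcal{G}\}.\]

For $h$ in $L$, the map $\gamma\mapsto h(|\gamma|)$ is a polynomial map, since $h$ is a combination of $\binom{X}{1},\dots,\binom{X}{N}$ with coefficients in $\zz^l$. In this way we identify $L$ with a group of polynomial maps. Apply Theorem \ref{groups} to the finite family of all $p\circ(k_ig)$. We obtain $a$ in $\zz^l$, a positive integer $n_1=|\gamma|$ and a subgroup $H$ of $L$ such that
\begin{equation}
  \label{eq_H}
  c\big(a+p(k_ig(n_1))\big)=c\big(a+q(k_ig(n_1))\big)\iff(p-q)\circ(k_ig)\in H
\end{equation}
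for all $p,q$ in $\mathcal{P}$, $g$ in $\mathcal{G}$ and $i\leq lN$.

\medskip
\noindent\emph{Step 1: replacing $H$ by a subspace.}
The $lN+2$ subspaces $\mathrm{span}_\qq(H\cap F_i)$ of $L_\qq$ increase with $i$. So there is $i\leq lN$ for which those with indices $i$ and $i+1$ coincide. Call this subspace $Z$ and set $k=k_i$. We claim that
\begin{equation}
  \label{eq_Z}
  (p-q)\circ(kg)\in H\iff(p-q)\circ(kg)\in Z
\end{equation}
for all $p,q$ in $\mathcal{P}$ and $g$ in $\mathcal{G}$. Write $h=(p-q)\circ(kg)$. If $h\in H$, then $h\in H\cap F_{i+1}\subseteq Z$. Conversely, suppose that $h\in Z$. Since $p-q$ has no constant term, $h/k$ has integer coefficients, and so $h/k\in L\cap Z$. By the choice of $k_i$, the polynomial $h$ lies in the group generated by $H\cap F_i$, and hence in $H$.

\medskip
\noindent\emph{Step 2: the subspace $Y$.}
For an interval $J$ of $[N]$, let
\[Y(J)=\{v\in\qq^l:vX^e\in Z\text{ for all }e\in J\}.\]
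The intervals $J_s=[d^s,d^{2l+2-s}]$, for $s=0,\dots,l+1$, decrease with $s$, so the subspaces $Y(J_s)$ increase. Fix $s\leq l$ with $Y(J_s)=Y(J_{s+1})$, and call this subspace $Y$. Set $\alpha=d^s$ and $\beta=d^{2l+1-s}$. For every $j$ in $[d]$ we have
\[J_{s+1}=[d\alpha,\beta]\subseteq[j\alpha,j\beta]\subseteq[\alpha,d\beta]=J_s,\]
and therefore $Y([j\alpha,j\beta])=Y$.

Let $M$ be the rational span of $X^\alpha,\dots,X^\beta$, and let $r=\sum_{j=1}^dv_jX^j$ belong to $\mathcal{P}-\mathcal{P}$. We claim that
\begin{equation}
  \label{eq_generic}
  r\circ(kg)\in Z\text{ for all }g\in M\iff v_1,\dots,v_d\in Y.
\end{equation}
The exponents appearing in $g^j$ lie in $[j\alpha,j\beta]$, which gives the implication from right to left. For the converse, replace $g$ by $\lambda g$ and compare the coefficients of the powers of $\lambda\in\qq$ in $L_\qq/Z$. This shows that $v_jg^j\in Z$ for all $j$ and all $g$ in $M$. By polarization, the $j$-th powers of the elements of $M$ span all products of $j$ elements of $M$. These products include $X^e$ for every $e$ in $[j\alpha,j\beta]$. Hence $v_j\in Y([j\alpha,j\beta])=Y$.

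\medskip
\noindent\emph{Step 3: the choice of $n$.}
Suppose that $r$ in $\mathcal{P}-\mathcal{P}$ has a coefficient outside $Y$. By \eqref{eq_generic}, there is a linear functional $\varphi_r$ on $L_\qq$ vanishing on $Z$ such that $g\mapsto\varphi_r(r\circ(kg))$ is not identically zero on $M$. This function is a polynomial of degree at most $d$ in the coefficients of $g$. The product of these polynomials, over all such $r$, is nonzero and has degree less than $\kappa$. So it is nonzero at some $g$ in $M$ whose coefficients of $X^\alpha,\dots,X^\beta$ all lie in $[\kappa]$. As $\beta\leq N/d$, this $g$ belongs to $\mathcal{G}$.

For this $g$ and all $p,q$ in $\mathcal{P}$, the polynomial $(p-q)\circ(kg)$ lies in $Z$ exactly when all coefficients of $p-q$ lie in $Y$. By \eqref{eq_H} and \eqref{eq_Z}, the theorem holds with the positive integer $n=kg(n_1)$. \qed

\section{Appendix: Proof of Theorem \ref{PGR}}
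We first make the color of an embedding independent of its constant part. The argument is Shelah's insensitivity method (see \cite{Sh1,Sh2}), with Theorem \ref{PHJ} in the place of the pigeonhole principle. A statement of this form for ordinary words, in which the color ignores the letters outside a marked set of coordinates, is \cite[Theorem 8]{TT}.

\begin{defn}
  A coloring $\chi$ of $\be(k,V)$ is \emph{insensitive at} a vertex $v$ of $V$ if $\chi(\Gamma,\pi,a)=\chi(\Gamma,\pi,a')$ whenever $v\notin\Gamma$ and the constant parts $a,a'$ differ only on cells containing $v$.
\end{defn}

\begin{lem}
  \label{insensitive}
  For all positive integers $d,\ell,k,M,r$ with $k\leq M$ there is a positive integer $n$ such that the following holds for every alphabet $\Lambda$ with $\ell$ letters. For every $r$-coloring $\chi$ of $\be(k,n)$ there is $g$ in $\be(M,n)$ such that the coloring $e\mapsto\chi(g\circ e)$ of $\be(k,M)$ is insensitive at every vertex.
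\end{lem}
\begin{proof}
  Let $\nu(j)$ be the number of elements of $\be(k,j)$, with $\nu(j)=0$ for $j<k$. For $i=M,M-1,\dots,1$ define
  \[j_i=i-1+\sum_{s=i+1}^MN_s\quad\text{and}\quad N_i=\mathrm{PHJ}\big(d,\ \ell^{(j_i+1)^d-j_i^d},\ r^{\nu(j_i)}\big).\]
  Set $n=N_1+\dots+N_M$ and split $[n]$ into consecutive intervals $I_1,\dots,I_M$ with $|I_i|=N_i$. Let $V_0=[n]$, and let $V_i$ be the ordered set obtained from $V_{i-1}$ by collapsing $I_i$ to a single vertex $u_i$. We identify $V_M$ with $[M]$.

  Starting from $\chi_0=\chi$, we construct block embeddings $g_i$ of $\w(V_i)$ into $\w(V_{i-1})$ such that the coloring $\chi_i(e)=\chi_{i-1}(g_i\circ e)$ of $\be(k,V_i)$ is insensitive at $u_1,\dots,u_i$. Then $g=g_1\circ\dots\circ g_M$ is as required.

  Suppose that $\chi_{i-1}$ has been defined. Write $I=I_i$ and $J=V_{i-1}\setminus I=V_i\setminus\{u_i\}$, so that $|J|=j_i$. Let $\rho:V_{i-1}\to V_i$ be the collapsing map. Let $T$ be the set of cells of $V_i$ containing $u_i$, and consider the alphabet $A=\Lambda^T$. If a cell $t$ of $V_{i-1}$ has an entry in $I$, let $\bar t\in I^d$ be obtained from $t$ by replacing each entry in $J$ by the first entry of $t$ lying in $I$. For $e_0$ in $\be(k,J)$ and $z$ in $A^{I^d}$, let $e_0\oplus z$ be the element of $\be(k,V_{i-1})$ which has the same wildcard sets as $e_0$, has the same constant part on $J^d$, and has the letter $z(\bar t)(\rho(t))$ on every cell $t$ outside $J^d$.

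  Color $z$ by the family $\big(\chi_{i-1}(e_0\oplus z)\big)_{e_0\in\be(k,J)}$. By the choice of $N_i$, there are a nonempty set $\gamma\subseteq I$ and a map $b:I^d\setminus\gamma^d\to A$ such that the words $z_\alpha$, for $\alpha$ in $A$, all have the same color, where $z_\alpha$ extends $b$ and equals $\alpha$ on $\gamma^d$. A cell $t$ outside $J^d$ satisfies $\bar t\in\gamma^d$ if and only if $t\in(J\cup\gamma)^d$. Hence we can define the block embedding $g_i$ by the restriction of $\rho$ to $J\cup\gamma$ and the constant part $t\mapsto b(\bar t)(\rho(t))$.

  Let $e=(\Gamma,\pi,a)$ be in $\be(k,V_i)$ with $u_i\notin\Gamma$. Restricting $a$ to $J^d\setminus\Gamma^d$ gives an element $e_0$ of $\be(k,J)$, and restricting $a$ to $T$ gives a letter $\alpha$ in $A$. By the definitions, $g_i\circ e=e_0\oplus z_\alpha$. The color of this embedding does not depend on $\alpha$, so $\chi_i$ is insensitive at $u_i$.

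  Now let $s<i$. Suppose that $e,e'$ in $\be(k,V_i)$ have the same wildcard sets, which avoid $u_s$, and that their constant parts differ only on cells containing $u_s$. The vertex $u_s$ is its own only preimage under $\rho$, so $g_i\circ e$ and $g_i\circ e'$ have these properties too. Thus $\chi_i$ inherits insensitivity at $u_s$ from $\chi_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PGR}]
  Let $M=\mathrm{MT}(k,m,r)$ and let $n$ be given by Lemma \ref{insensitive}. It is enough to treat this $n$, since $\w(n)$ has a block embedding into $\w(n')$ for every $n'\geq n$. Given an $r$-coloring $\chi$ of $\be(k,n)$, take $g$ as in the lemma.

  If $(\Gamma,\pi,a)$ is in $\be(k,M)$, then every cell outside $\Gamma^d$ contains a vertex outside $\Gamma$. So $a$ can be changed into any other constant part by treating these vertices one at a time. By insensitivity, $\chi(g\circ e)$ depends only on the block sequence of wildcard sets of $e$. This defines an $r$-coloring of the block sequences of length $k$ in $[M]$. Let $(\beta_1,\dots,\beta_m)$ be given by Theorem \ref{MT}, and let $h$ be any element of $\be(m,M)$ with these wildcard sets. For every $e$ in $\be(k,m)$, the wildcard sets of $h\circ e$ are unions of sets $\beta_i$. Hence all embeddings $g\circ h\circ e$ have the same color.
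\end{proof}

\end{document}
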